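\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\def\eps{\varepsilon}
\def\RR{{\mathbb R}}
\def\BB{{\mathbb B}}
\def\I{{\mathcal I}}
\def\V{{\mathcal V}}
\def\cS{{\mathcal S}}
\def\bx{{\bf x}}
\def\bX{{\bf X}}
\def\by{{\bf y}}
\def\bh{{\bf h}}
\def\bj{{\bf j}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\one{{\mathbf 1}}
\def\endpf{\hfill$\blacksquare$\par\bigskip}

\begin{document}

\title{Rearrangement inequalities for multiple integrals\\
with monotone integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the inequality of Rogers and Brascamp-Lieb-Luttinger, a $k$-fold
integral of a product of $m$ functions, each composed with a linear form,
cannot decrease under symmetric decreasing rearrangement. We ask which
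integrands $F(u_1,\dots,u_m)$ can take the place of the product. For
suitably normalized Borel integrands, it is sufficient that the mixed
differences of the single order $k+1$ be nonnegative, however large $m$ is.
When the forms are in general position, this condition is also necessary.
The case $k=1$ is the extended Hardy-Littlewood inequality of Burchard and
Hajaiej; for $k\ge 2$, their criterion involved all orders up to $m$.
Under nondegeneracy conditions, equality occurs only for affine images of
radially decreasing functions. The proof expresses the derivative of an
integral over $\RR^k$ as a sum of integrals over $\RR^{3k}$ that all have
the same sign.
\end{abstract}

\section{Introduction}

Let $L_1,\dots,L_m$ be linear forms in $k$ vector variables,
$$
L_i\bx=a_{i1}x_1+\dots+a_{ik}x_k\ ,\qquad
\bx=(x_1,\dots,x_k)\in(\RR^n)^k\ ,
$$
with real coefficients. The {\em Brascamp-Lieb-Luttinger
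inequality}~\cite{BLL}, found earlier by Rogers~\cite{Rogers}, reads
\begin{equation}\label{eq:BLL}
\int \prod_{i=1}^m u_i(L_i\bx)\,d\bx\le
\int \prod_{i=1}^m u_i^*(L_i\bx)\,d\bx\ ,
\end{equation}
where $u_i^*$ is the symmetric decreasing rearrangement of the nonnegative
function $u_i$. It contains the Hardy-Littlewood inequality ($k=1$, $m=2$)
and the Riesz inequality ($k=2$, $m=3$).

In the introduction to~\cite{BH}, Burchard and Hajaiej ask for the natural
class of integrands $F$ in the {\em extended Brascamp-Lieb-Luttinger
inequality}
\begin{equation}\label{eq:ext}
\int F\bigl(u_1(L_1\bx),\dots,u_m(L_m\bx)\bigr)\,d\bx\le
\int F\bigl(u_1^*(L_1\bx),\dots,u_m^*(L_m\bx)\bigr)\,d\bx\ .
\end{equation}
Their first main theorem gives the answer for single integrals. If $k=1$,
it suffices that $F$ be Borel measurable and {\em supermodular}, which
means that its mixed differences of second order are nonnegative. No
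condition of higher order appears, regardless of the number of functions.
For $k\ge2$, on the other hand, they obtain Eq.~(\ref{eq:ext}) by writing
$F$ as a superposition of products, and this requires nonnegative mixed
differences of every order up to $m$ (Section~8 of~\cite{BH}).

The purpose of this paper is to extend their theorem from $k=1$ to all
$k$. The relevant order of monotonicity turns out to be $k+1$: it is set by
the number of integrations, and not by the number of functions. For forms
in general position we obtain a necessary and sufficient condition on $F$,
and we identify the cases of equality under a strict version of that
condition.

\section{Statement of the results}\label{sec:results}

We assume that the coefficient vectors $\ell_i=(a_{i1},\dots,a_{ik})$ are
nonzero and span $\RR^k$. A set of indices $T\subset\{1,\dots,m\}$ is
{\em spanning} if the vectors $\ell_i$, $i\in T$, span $\RR^k$. A spanning
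set with $k$ elements is a {\em basis}, and we put
$$
\cS=\{\,\mbox{spanning sets with $k+1$ elements}\,\}\ .
$$
The forms are in {\em general position} if every set of $k$ indices is a
basis. In that case, $\cS$ consists of all sets of $k+1$ indices.

Let $\RR_+=[0,\infty)$. For $\by\in\RR^m_+$, denote by $\by_T$ the vector
that agrees with $\by$ on $T$ and is zero elsewhere. The {\em mixed
differences} of a function $F:\RR_+^m\to\RR$ are
$$
\Delta_TF(\by;\bh)=\sum_{U\subset T}(-1)^{\#(T\setminus U)}F(\by+\bh_U)\ .
$$
We write $\Delta_TF\ge0$ if this is nonnegative for all
$\by,\bh\in\RR^m_+$. For smooth $F$ it means that the derivative
$\partial_TF=(\prod_{i\in T}\partial_i)F$ is nonnegative. We use the
normalization
\begin{equation}\label{eq:N}
F(\by_T)=0\quad\mbox{for all $\by$, whenever $T$ is not spanning.}
\end{equation}
Any $F$ can be normalized by subtracting the terms
$\Delta_TF({\bf 0};\by)$ for all non-spanning $T$. This does not affect
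$\Delta_SF$ for $S\in\cS$.

The functions $u_i:\RR^n\to\RR_+$ are measurable and {\em vanish at
infinity}, that is, the sets $\{u_i>y\}$ have finite measure for $y>0$.
For a set $E$ of finite measure $|E|$, let $E^*$ be the ball of the same
measure centered at the origin. Then $u_i^*$ is the radially nonincreasing
function with $\{u_i^*>y\}=\{u_i>y\}^*$ up to null sets. We abbreviate
$$
\bu(\bx)=\bigl(u_1(L_1\bx),\dots,u_m(L_m\bx)\bigr)\ ,\qquad
\I_F(\bu)=\int_{(\RR^n)^k}F(\bu(\bx))\,d\bx\ .
$$

\begin{Theorem}\label{thm:main}
{\bf (Extended Brascamp-Lieb-Luttinger inequality.)}
Let $F$ be a Borel function on $\RR^m_+$ that satisfies Eq.~(\ref{eq:N}).
If
\begin{equation}\label{eq:M}
\Delta_SF\ge0\quad\mbox{for every } S\in\cS\ ,
\end{equation}
then Eq.~(\ref{eq:ext}) holds for all nonnegative measurable functions
$u_1,\dots,u_m$ on $\RR^n$ that vanish at infinity and for which the
negative part of $F$ satisfies
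\begin{equation}\label{eq:int}
\int F_-\bigl(\bu(\bx)_B\bigr)\,d\bx<\infty\quad
\mbox{for every basis } B\ .
\end{equation}

Conversely, suppose that the forms are in general position, and that
Eq.~(\ref{eq:ext}) holds in some dimension $n$ for all nonnegative simple
functions of bounded support. Then $F$ satisfies Eq.~(\ref{eq:M}).
\end{Theorem}

\noindent The proof shows that both sides of Eq.~(\ref{eq:ext}) are
defined in $(-\infty,\infty]$. If the $u_i$ are bounded by $R$, the proofs
use only the values of $F$ on $[0,R]^m$, and the hypotheses are needed only
there.

For $k=1$ and $L_ix=x$, Eq.~(\ref{eq:N}) says that $F({\bf 0})=0$,
Eq.~(\ref{eq:M}) says that $F$ is supermodular, and Eq.~(\ref{eq:int}) is
the integrability condition of~\cite{BH}. We recover the inequality in
Theorem~1 of~\cite{BH} on $\RR^n$, from which it passes to other spaces by
measure-preserving maps.

Here are two consequences for $k=2$ and any number of pairwise
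non-proportional forms. First, the integral
$$
\iint\Bigl\{\Bigl(\sum_i u_i(L_i\bx)\Bigr)^\beta
-\sum_i u_i(L_i\bx)^\beta\Bigr\}\,dx_1dx_2
$$
does not decrease under rearrangement when $\beta\ge2$. Second, let
$\nu(\bx)$ be the number of indices with $L_i\bx\in E_i$, where the $E_i$
have given finite measures. Taking
$F(\by)=1-\sum y_i-\prod(1-y_i)$ on $[0,1]^m$ shows that the total overlap
$\int(\nu-1)_+\,d\bx$ is {\em smallest} when $E_i=E_i^*$ for all $i$. For
$n=1$, this concerns $m$ families of parallel strips in the plane. If
$m\ge4$, the second integrand has negative mixed differences of fourth
order, and so does the first for $2<\beta<3$. Neither is then covered by
the criterion of~\cite{BH}.

\begin{Theorem}\label{thm:equality} {\bf (Cases of equality.)}
Let $m>k\ge2$, let the forms be in general position, and let $F$ and
$u_1,\dots,u_m$ be as in the first part of Theorem~\ref{thm:main}. Assume
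that there is a continuous, strictly increasing function $\phi$ on $\RR_+$
with $\phi(0)=0$ such that
\begin{equation}\label{eq:strict}
\Delta_SF(\by;\bh)\ge\prod_{i\in S}\bigl(\phi(y_i+h_i)-\phi(y_i)\bigr)
\qquad(S\in\cS,\ \by,\bh\in\RR^m_+)\ .
\end{equation}
Assume also that no $u_i$ vanishes almost everywhere, that at least two of
the $u_i^*$ are strictly decreasing functions of $|x|$, and that
$\I_F(\bu^*)<\infty$. Then Eq.~(\ref{eq:ext}) holds with equality if and
only if
$$
u_i(x)=u_i^*\bigl(M(x-L_i\bv)\bigr)\quad a.e.\qquad(i=1,\dots,m)
$$
for some volume-preserving linear map $M$ of $\RR^n$ and some
$\bv\in(\RR^n)^k$.
\end{Theorem}

\noindent For functions bounded by $R$, Eq.~(\ref{eq:strict}) is again
needed only on $[0,R]^m$. It holds there, with $\phi(y)=\eps y$, whenever
$F$ is smooth and $\partial_SF>0$ on the cube for all $S\in\cS$.

\section{Related work}

For $k=1$, supermodularity was identified as the correct condition by
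Lorentz~\cite{Lorentz}. The inequality was proved for continuous integrands
by Crowe-Zweibel-Rosenbloom~\cite{CZR} ($m=2$) and Brock~\cite{Brock}, and
for Borel integrands in~\cite{BH}. The necessity of the condition is also
treated by Hajaiej~\cite{Hajaiej}. Almgren-Lieb~\cite{AL},
Draghici~\cite{Draghici}, and Burchard-Hajaiej (Theorem~2 of~\cite{BH})
considered supermodular integrands weighted by nonincreasing functions of
the distances $|x_i-x_j|$. The results of~\cite{Brock,Draghici,BH} for
$m>2$ rest on two-point rearrangements. That method is not available for
Eq.~(\ref{eq:ext}), since a two-point rearrangement can decrease even the
Riesz functional (Section~8 of~\cite{BH}).

The other standard method is the layer-cake representation of~\cite{CZR}.
For the three Riesz forms it gives Eq.~(\ref{eq:ext}) under a third-order
condition~\cite{BH}. O'Neill~\cite{ONeill} proved this for continuous $F$
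and showed that the condition is necessary. This is the case $k=2$, $m=3$
of Theorem~\ref{thm:main}. The same method handles $m=k+1$, but for
$m\ge k+2$ it needs sign conditions on differences of order greater than
$k+1$. To our knowledge, Theorem~\ref{thm:main} is new for all $k\ge2$ and
$m\ge k+2$. An inequality for one particular integrand whose expansion into
products has alternating signs was proved by
Drewitz-Sousi-Sun~\cite{DSS}, for the forms associated with a random walk.

The equality cases of Eq.~(\ref{eq:BLL}) for characteristic functions were
found, under admissibility conditions on the measures of the sets, by
Burchard~\cite{Burchard} for $m=k+1$, and more generally by
Christ-Flock~\cite{CF}, Christ~\cite{Christ}, and
Christ-O'Neill~\cite{CO}. We use Burchard's result in the proof of
Theorem~\ref{thm:equality}.

Our main identity computes a derivative in dimension one by passing to
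dimension three. Adding two dimensions is a known device in other subjects.
Bezdek-Connelly~\cite{BC} combined it with Csik\'os' formula~\cite{Csikos}
for the derivative of the volume of a union of balls to prove the planar
Kneser-Poulsen conjecture. It also underlies the dimensional reduction
formula of Brydges-Imbrie~\cite{BI}, which Helmuth~\cite{Helmuth} extended
to hyperplane arrangements. These works suggested the form of
Lemma~\ref{lem:formula}, though our proof uses no results from them.

\section{Outline of the arguments}

We follow the scheme of Rogers and Brascamp-Lieb-Luttinger. In one
dimension, the intervals that make up the level sets slide towards the
origin and merge when they meet. Higher dimensions are reached by Steiner
symmetrization. For a product, the functional increases during the sliding
because the Brunn-Minkowski inequality applies to each intersection of
slabs. For a general integrand, the functional is a linear combination of
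volumes of such intersections with coefficients of both signs, so it is not
enough to know that each volume increases. We need to know by how much.

Section~\ref{sec:monotone} contains the reduction to simple functions and
the expansion of the functional into volumes. In Section~\ref{sec:slide} we
compute the rates of change exactly, after replacing each interval by the
three-dimensional ball that has it as a diameter. Each term in the formula
differentiates exactly $k+1$ factors. Since the balls inherit the
inclusions among the intervals, the terms recombine into averages of
$\Delta_SF$. The theorems are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conc} discusses some consequences and limitations.

\section{Monotone functions}\label{sec:monotone}

For a set $S$ of $k+1$ indices and real numbers $c=(c_i)$, let $D_S(c)$ be
the determinant with rows $(\ell_i,c_i)\in\RR^{k+1}$, $i\in S$. It is a
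linear function of $c$, which vanishes identically if and only if
$S\notin\cS$.

\begin{lemma}\label{lem:lower} {\bf (Lower-order terms.)}
Let $F$ satisfy Eqs.~(\ref{eq:N}) and~(\ref{eq:M}), and set
$$
F_0(\by)=F(\by)-\sum_{B\ {\rm basis}}F(\by_B)\ .
$$
Then $F_0$ satisfies Eqs.~(\ref{eq:N}) and~(\ref{eq:M}), and it is
nonnegative, nondecreasing in each variable, and supermodular.
\end{lemma}

\noindent{\sc Proof.} By Eq.~(\ref{eq:N}), $F_0(\by_Z)=0$ if $Z$ is
non-spanning or a basis, that is, if $Z$ contains no member of $\cS$. Also,
$\Delta_SF_0=\Delta_SF$ for $S\in\cS$, because no basis contains $S$. If
$m=k$ then $F_0=0$, so let $m>k$.

Choose $c$ such that $D_S(c)\ne0$ for all $S\in\cS$, and call $T$
{\em free} if the vectors $(\ell_i,c_i)$, $i\in T$, are linearly
independent. The free sets with $k+1$ elements are exactly the members of
$\cS$. We show by downward induction on $\#T$ that $\Delta_TF_0\ge0$ for
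all free $T$. For $\#T=k+1$ this is Eq.~(\ref{eq:M}). If $\#T\le k$, let
$Z\supset T$ be the set of all $j$ for which $(\ell_j,c_j)$ lies in the
span of $\{(\ell_i,c_i):i\in T\}$. Then $Z$ contains no member of $\cS$,
and so $\Delta_TF_0(\by_Z;\bh)=0$. For $j\notin Z$ the set $T\cup\{j\}$ is
free, and by the inductive hypothesis $\Delta_TF_0(\by;\bh)$ is
nondecreasing in $y_j$. Hence
$\Delta_TF_0(\by;\bh)\ge\Delta_TF_0(\by_Z;\bh)=0$.

Since $\ell_i\ne0$, each index belongs to a basis. Therefore every set with
at most two elements lies in a member of $\cS$ and is free. This gives the
last three claims. \endpf

The next lemma deals with the discontinuities of the integrand. The idea of
controlling them by monotone functions of one variable comes from the
version of Sklar's theorem in Lemma~5.2 of~\cite{BH}.

\begin{lemma}\label{lem:round} {\bf (Rounding.)}
Let $F$ be supermodular and nondecreasing in each variable. There are
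nondecreasing functions $q_N:\RR_+\to\RR_+$ with finite range and
$q_N(y)\le y$ such that
$$
F\bigl(q_N(y_1),\dots,q_N(y_m)\bigr)\uparrow F(\by)\qquad(N\to\infty)
$$
for every $\by\in\RR^m_+$.
\end{lemma}

\noindent{\sc Proof.} For positive integers $R$, let
$\phi_{i,R}(y)=F(R,\dots,y,\dots,R)$, with $y$ in the $i$-th place. These
functions are nondecreasing. The nonnegative rationals, together with the
discontinuities of all $\phi_{i,R}$, form a countable set $Y$. Exhaust $Y$
by finite sets $\{0\}\subset Y_1\subset Y_2\subset\cdots$, and put
$q_N(y)=\max\{d\in Y_N:d\le y\}$. Then $q_N(y)\uparrow y$, and for $y\in Y$
the sequence is eventually constant. Thus
$\phi_{i,R}(q_N(y))\to\phi_{i,R}(y)$ for every $y$. Changing one variable
at a time and using supermodularity, we find for $\by\in[0,R]^m$ that
$$
0\le F(\by)-F\bigl(q_N(y_1),\dots,q_N(y_m)\bigr)\le
\sum_{i=1}^m\bigl\{\phi_{i,R}(y_i)-\phi_{i,R}(q_N(y_i))\bigr\}\to0\ .
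$$
\endpf

We now consider simple functions
\begin{equation}\label{eq:simple}
u_i=\sum_{j=1}^p(d_{ij}-d_{i,j-1})\one_{E_{ij}}\ ,\qquad
\RR^n=E_{i0}\supset E_{i1}\supset\dots\supset E_{ip}\ ,
\end{equation}
where $0=d_{i0}\le d_{i1}\le\dots\le d_{ip}$ and $|E_{i1}|<\infty$.
Rearranging $u_i$ replaces $E_{ij}$ by $E_{ij}^*$ for $j\ge1$. On the grid
$\{0,\dots,p\}^m$, define $f(\bj)=F(d_{1j_1},\dots,d_{mj_m})$ and the
commuting operators
$$
\nabla_if(\bj)=\begin{cases}f(\bj)-f(\bj-{\bf e}_i)\ ,&j_i\ge1\ ,\\
f(\bj)\ ,&j_i=0\ .\end{cases}
$$
Set $\nabla_S=\prod_{i\in S}\nabla_i$ and
$\gamma=\nabla_1\cdots\nabla_mf$. If $j_i\ge1$ for all $i\in S$, then
$\nabla_Sf(\bj)$ is a value of $\Delta_SF$. Finally, let
$$
\V(A_1,\dots,A_m)=
\bigl|\{\bx:\ L_i\bx\in A_i\ \mbox{for all $i$}\}\bigr|\ .
$$

\begin{lemma}\label{lem:expand} {\bf (Expansion into volumes.)}
If $F$ satisfies Eq.~(\ref{eq:N}) and the $u_i$ are given by
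Eq.~(\ref{eq:simple}), then
\begin{equation}\label{eq:expand}
\I_F(\bu)=\sum_{\bj}\gamma(\bj)\,\V(E_{1j_1},\dots,E_{mj_m})\ ,
\end{equation}
where the sum extends over those $\bj$ whose support $\{i:j_i\ge1\}$ is
spanning. Each term is finite and depends continuously on the sets with
respect to the measure of the symmetric difference.

Furthermore, let $S\in\cS$ and fix $j_i\ge1$ for $i\in S$. For any numbers
$\chi_{ij}$ with $\chi_{i,p+1}=0$,
\begin{equation}\label{eq:parts}
\sum_{(j_i)_{i\notin S}}\gamma(\bj)\prod_{i\notin S}\chi_{ij_i}
=\sum_{(j_i)_{i\notin S}}\nabla_Sf(\bj)
\prod_{i\notin S}\bigl(\chi_{ij_i}-\chi_{i,j_i+1}\bigr)\ .
\end{equation}
\end{lemma}

\noindent{\sc Proof.} By telescoping,
$f(\bj)=\sum_{\bj'\le\bj}\gamma(\bj')$, and therefore
$$
F(\bu(\bx))=\sum_\bj\gamma(\bj)\prod_i\one_{E_{ij_i}}(L_i\bx)\ .
$$
By Eq.~(\ref{eq:N}), $\gamma(\bj)=0$ unless the support of $\bj$ is
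spanning. For a basis $B$, the map $\bx\mapsto(L_i\bx)_{i\in B}$ is
invertible, so
\begin{equation}\label{eq:basis}
\bigl|\{\bx:\ L_i\bx\in A_i\ \mbox{for $i\in B$}\}\bigr|
=C_B\prod_{i\in B}|A_i|
\end{equation}
with a constant $C_B>0$. Each index in a spanning set lies in a basis
contained in that set. This yields finiteness and, applied to symmetric
differences, continuity. Eq.~(\ref{eq:parts}) is summation by parts in each
of the variables $j_i$, $i\notin S$. \endpf

\section{Sliding intervals}\label{sec:slide}

In this section $n=1$. The forms $L_i$ also act, with the same
coefficients, on $\bX\in(\RR^3)^k$. Fix a unit vector $e\in\RR^3$.

\begin{lemma}\label{lem:formula} {\bf (Derivative formula.)}
Let $T$ be a spanning set. For $i\in T$, let $c_i\in\RR$, and let $g_i$ be
a continuously differentiable function on $\RR_+$ that vanishes for large
arguments. Then
$$
G(t)=\int_{\RR^k}\prod_{i\in T}g_i\bigl((L_i\bx-tc_i)^2\bigr)\,d\bx
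$$
is continuously differentiable, and
\begin{equation}\label{eq:formula}
G'(t)=-\frac{2t}{\pi^k}\sum_{S\in\cS,\ S\subset T}D_S(c)^2
\int_{(\RR^3)^k}\prod_{i\in S}\bigl(-g_i'(s_i)\bigr)
\prod_{i\in T\setminus S}g_i(s_i)\,d\bX\ ,
\end{equation}
where $s_i=|L_i\bX-tc_ie|^2$.
\end{lemma}

\noindent{\sc Proof.} We first verify Eq.~(\ref{eq:formula}) for
exponentials $g_i(s)=\exp(-\alpha_is)$ with $\alpha_i>0$. Regarding
$\ell_i$ as a column vector, set
$$
A=\sum_{i\in T}\alpha_i\ell_i\ell_i^{\top}\ ,\qquad
b=\sum_{i\in T}\alpha_ic_i\ell_i\ ,\qquad
Q=\sum_{i\in T}\alpha_ic_i^2-b^{\top}A^{-1}b\ .
$$
The matrix $A$ is positive definite because $T$ is spanning. Completing the
square gives
$$
G(t)=\pi^{k/2}(\det A)^{-1/2}\exp(-t^2Q)\ .
$$
The number $Q$ is the Schur complement of $A$ in the matrix
$\sum\alpha_i(\ell_i,c_i)(\ell_i,c_i)^{\top}$ of size $k+1$. By the
Cauchy-Binet formula,
$$
Q\det A=\sum_{S\in\cS,\ S\subset T}D_S(c)^2\prod_{i\in S}\alpha_i\ .
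$$
The corresponding Gaussian integral over $(\RR^3)^k$ splits into three
factors, one for the direction $e$ and two for the directions orthogonal
to it:
\begin{equation}\label{eq:gauss}
\int_{(\RR^3)^k}\prod_{i\in T}g_i(s_i)\,d\bX
=G(t)\,G(0)^2=\frac{\pi^k}{\det A}\,G(t)\ .
\end{equation}
Consequently,
$$
G'(t)=-2tQ\,G(t)=-\frac{2t}{\pi^k}\sum_{S\in\cS,\ S\subset T}D_S(c)^2
\Bigl(\prod_{i\in S}\alpha_i\Bigr)
\int_{(\RR^3)^k}\prod_{i\in T}g_i(s_i)\,d\bX\ .
$$
This is Eq.~(\ref{eq:formula}), since $\alpha_ig_i=-g_i'$.

Both sides of Eq.~(\ref{eq:formula}) are linear in each $g_i$, so the
formula holds for finite linear combinations of such exponentials. A
function $g$ as in the statement can be written as $g(s)=zP(z)$, where
$z=\exp(-s)$ and $P\in C^1[0,1]$ vanishes near $0$. Approximating $P$ in
$C^1[0,1]$ by polynomials produces linear combinations $g_N$ of
exponentials with
$$
|g_N(s)-g(s)|+|g_N'(s)-g'(s)|\le\eps_N\exp(-s)\ ,\qquad\eps_N\to0\ .
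$$
The Gaussian integrals above are bounded uniformly in $t$, because $Q\ge0$.
Hence both $G$ and the right hand side of Eq.~(\ref{eq:formula}) are
locally uniform limits of their approximations, and the lemma follows.
\endpf

Suppose now that each set $E_{ij}$ with $j\ge1$ in Eq.~(\ref{eq:simple})
is the union of a finite family ${\cal E}_{ij}$ of disjoint open intervals
$I=(c_I-r_I,c_I+r_I)$. For $0\le t\le1$, put
$$
I(t)=(tc_I-r_I,\,tc_I+r_I)\ ,\qquad
E_{ij}(t)=\bigcup_{I\in{\cal E}_{ij}}I(t)\ .
$$
Each $I\in{\cal E}_{i,j+1}$ lies in some $I'\in{\cal E}_{ij}$. Then
$t\,|c_I-c_{I'}|\le r_{I'}-r_I$ for $0\le t\le 1$, so the sets $E_{ij}(t)$
remain nested. Let $\bu^t$ be the corresponding simple functions.

\begin{lemma}\label{lem:slide} {\bf (Sliding inequality.)}
Let $F$ satisfy Eqs.~(\ref{eq:N}) and~(\ref{eq:M}), and let
$0\le t_0\le 1$. If the intervals within each family ${\cal E}_{ij}$ stay
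disjoint for $t_0\le t\le1$, then $\I_F(\bu)\le\I_F(\bu^{t_0})$.
\end{lemma}

\noindent{\sc Proof.} Choose a smooth nondecreasing function $\eta$ with
$\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For
$0<\eps<\min r_I$, the functions
$$
g_I(s)=\eta\bigl((r_I-\sqrt s\,)/\eps\bigr)
$$
are nonincreasing and constant near $s=0$, and they satisfy the assumptions
of Lemma~\ref{lem:formula}. For $X\in\RR^3$, define $\chi_{i0}=1$,
$\chi_{i,p+1}=0$, and
$$
\chi_{ij}(X,t)=\sum_{I\in{\cal E}_{ij}}g_I\bigl(|X-tc_Ie|^2\bigr)
\qquad(1\le j\le p)\ .
$$
We claim that
\begin{equation}\label{eq:nested}
1=\chi_{i0}\ge\chi_{i1}\ge\dots\ge\chi_{ip}\ge0\qquad
\mbox{on }\RR^3\times[t_0,1]\ .
\end{equation}
The term belonging to $I$ vanishes outside the open ball with center
$tc_Ie$ and radius $r_I$. Disjoint intervals give disjoint balls, so at
each point at most one term of $\chi_{ij}$ is nonzero. If $I\subset I'$,
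the triangle inequality gives
$$
r_I-|X-tc_Ie|\le r_{I'}-|X-tc_{I'}e|\ ,
$$
so the term belonging to $I$ is at most the term belonging to $I'$. This
proves Eq.~(\ref{eq:nested}).

Consider the smoothed version of Eq.~(\ref{eq:expand}),
$$
G_\eps(t)=\sum_\bj\gamma(\bj)\int_{\RR^k}
\prod_{i=1}^m\chi_{ij_i}\bigl((L_i\bx)e,t\bigr)\,d\bx\ .
$$
Expand each product into terms that involve one interval
$I_i\in{\cal E}_{ij_i}$ for each $i$ in the support $T$ of $\bj$, and apply
Lemma~\ref{lem:formula} to each term. The factor $D_S^2$ depends only on
the intervals $I_i$ with $i\in S$. We may therefore sum again over the
intervals and the levels with $i\notin S$, and obtain
\begin{equation}\label{eq:derivative}
G_\eps'(t)=-\frac{2t}{\pi^k}\sum_{S\in\cS}\ \sum_{(j_i,I_i)_{i\in S}}
D_S\bigl((c_{I_i})\bigr)^2\int_{(\RR^3)^k}W\,
\prod_{i\in S}\Bigl(-g_{I_i}'\bigl(|L_i\bX-tc_{I_i}e|^2\bigr)\Bigr)\,d\bX\ .
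\end{equation}
Here the inner sum runs over $1\le j_i\le p$ and $I_i\in{\cal E}_{ij_i}$,
and
$$
W=\sum_{(j_i)_{i\notin S}}\gamma(\bj)
\prod_{i\notin S}\chi_{ij_i}(L_i\bX,t)\ .
$$
By Eqs.~(\ref{eq:parts}) and~(\ref{eq:nested}), $W$ is a convex
combination of values of $\Delta_SF$, and hence $W\ge0$. Since
$g_I'\le0$, it follows that $G_\eps'\le0$ on $[t_0,1]$, and
$G_\eps(1)\le G_\eps(t_0)$.

As $\eps\downarrow0$, the function $x\mapsto\chi_{ij}(xe,t)$ increases to
the characteristic function of $E_{ij}(t)$. Applying monotone convergence
to each of the finitely many terms shows that $G_\eps(t)\to\I_F(\bu^t)$ for
$t_0\le t\le 1$. \endpf

\section{Proof of the main results}\label{sec:proofs}

\noindent{\sc Proof of Theorem~\ref{thm:main}.}
{\em Simple functions in one dimension:} Let the $u_i$ be given by
Eq.~(\ref{eq:simple}), and assume first that each $E_{ij}$ with $j\ge1$ is
a finite union of bounded open intervals. Replace every set by the interior
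of its closure. This merges intervals with a common endpoint, preserves the
inclusions, and adds only finitely many points.

We use induction on the total number of intervals. If no family
${\cal E}_{ij}$ has more than one member, then $\bu^0=\bu^*$ almost
everywhere, and Lemma~\ref{lem:slide} with $t_0=0$ gives
Eq.~(\ref{eq:ext}). Otherwise, let $t_0\in(0,1)$ be the largest value of
$t$ at which two intervals of the same family have a common endpoint. Then
$\I_F(\bu)\le\I_F(\bu^{t_0})$ by Lemma~\ref{lem:slide}. The functions
$\bu^{t_0}$ have the same rearrangements as $\bu$, and after merging they
involve fewer intervals. This completes the induction.

Arbitrary sets $E_{ij}$ of finite measure can be approximated by finite
unions $U_{ij}$ of bounded open intervals. The sets
$U_{i1}\cap\dots\cap U_{ij}$ are nested and also approximate $E_{ij}$. By
the continuity statement in Lemma~\ref{lem:expand}, Eq.~(\ref{eq:ext})
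holds for all functions of the form~(\ref{eq:simple}) on $\RR$.

\medskip{\em Simple functions in higher dimensions:} Given a unit vector
$\omega\in\RR^n$, decompose $\bx=\bx'+{\bf z}\,\omega$ with
$\bx'\in(\omega^\perp)^k$ and ${\bf z}\in\RR^k$. Then
$L_i\bx=L_i\bx'+(L_i{\bf z})\,\omega$. For almost every $\bx'$, the
one-dimensional inequality applies to the functions
$z\mapsto u_i(L_i\bx'+z\omega)$. Integrating over $\bx'$ shows that $\I_F$
does not decrease when all the sets $E_{ij}$ are replaced by their Steiner
symmetrizations about $\omega^\perp$.

For every set $E$ of finite measure, finitely many Steiner symmetrizations
about hyperplanes through the origin suffice to make $|E\triangle E^*|$ as
small as we please (see the Appendix of~\cite{BLL}). Further
symmetrizations cannot increase this quantity, since they fix $E^*$ and do
not increase the measure of symmetric differences. Treating the $E_{ij}$
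one after the other, we find a finite sequence of symmetrizations that
brings all of them arbitrarily close to the balls $E_{ij}^*$.
Eq.~(\ref{eq:ext}) follows from Lemma~\ref{lem:expand}.

\medskip{\em General functions:} Write
$F(\by)=F_0(\by)+\sum_BF(\by_B)$ as in Lemma~\ref{lem:lower}. For a basis
$B$, we may take $(L_i\bx)_{i\in B}$ as independent variables of
integration. Since $F(\by_B)$ vanishes as soon as one of the $y_i$,
$i\in B$, is zero, the integrals of $F_\pm(\bu(\bx)_B)$ depend only on the
distribution functions of the $u_i$. So these terms contribute the same
amount to the two sides of Eq.~(\ref{eq:ext}), and by Eq.~(\ref{eq:int})
the amount is not $-\infty$.

It remains to treat $F_0\ge0$. By Lemma~\ref{lem:lower}, we can apply
Lemma~\ref{lem:round} to $F_0$. The functions $q_N\circ u_i$ have the
form~(\ref{eq:simple}), and $(q_N\circ u_i)^*=q_N\circ u_i^*$ almost
everywhere. Therefore
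$$
\I_{F_0}(q_N\circ\bu)\le\I_{F_0}(q_N\circ\bu^*)\le\I_{F_0}(\bu^*)\ ,
$$
and the left hand side tends to $\I_{F_0}(\bu)$ by monotone convergence.

\medskip{\em Necessity:} We test the inequality with small bumps on wide
plateaus, as O'Neill did for three functions~\cite{ONeill}. Let the forms
be in general position, and fix $S\in\cS$ and $\by,\bh\in\RR^m_+$. Choose
$\Lambda\ge1$ such that whenever one of the $\ell_i$ is expanded in a basis
taken from $\ell_1,\dots,\ell_m$, the absolute values of the coefficients
add up to at most $\Lambda$. Let $\BB_r$ be the open ball of radius $r$
about the origin.

For $i\in S$ set $A_i=\BB_1$, except that for one index we translate the
ball by a vector of length $\Lambda+2$. Then no $\bx$ satisfies
$L_i\bx\in A_i$ for all $i\in S$. Put $R_i=\Lambda^i(\Lambda+3)$ for
$0\le i\le m$, and define $u_i$ by Eq.~(\ref{eq:simple}) with $p=2$ and
$$
d_{i1}=y_i\ ,\quad d_{i2}=y_i+h_i\ ,\quad E_{i1}=\BB_{R_i}\ ,\quad
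E_{i2}=\begin{cases}A_i\ ,&i\in S\ ,\\ \emptyset\ ,&i\notin S\ .\end{cases}
$$
We compare the expansions~(\ref{eq:expand}) for $\bu$ and $\bu^*$ term by
term. Only those $\bj$ with $j_i\le1$ for all $i\notin S$ contribute. List
the support of $\bj$, beginning with the indices where $j_i=2$ and
continuing with the others in increasing order. The first $k$ entries form
a basis $B$. If $i$ comes later in the list and $j_i=1$, then the sets
attached to the indices in $B$ all lie in $\BB_{R_{i-1}}$. The constraint
$L_i\bx\in\BB_{R_i}$ is then implied by the constraints from $B$, both for
$\bu$ and for $\bu^*$.

If at most $k$ indices have $j_i=2$, the volume is thus given by
Eq.~(\ref{eq:basis}), and it does not change under rearrangement. If
$j_i=2$ for all $i\in S$, the volume is $0$ for $\bu$, while for $\bu^*$ it
equals
$$
V=\bigl|\{\bx:\ |L_i\bx|<1\ \mbox{for } i\in S\}\bigr|>0\ .
$$
By Eq.~(\ref{eq:parts}) with $\chi_{i0}=\chi_{i1}=1$ and $\chi_{i2}=0$, the
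coefficients $\gamma(\bj)$ of these last terms add up to
$\Delta_SF(\by;\bh)$. Hence
$$
\I_F(\bu^*)-\I_F(\bu)=V\,\Delta_SF(\by;\bh)\ ,
$$
and Eq.~(\ref{eq:ext}) forces $\Delta_SF(\by;\bh)\ge0$. \endpf

For the equality cases we use Burchard's theorem on multiple
convolutions~\cite{Burchard} (see also the introduction of~\cite{CO}).

\begin{quote}\em
Let $k\ge2$, and let $A_1,\dots,A_{k+1}\subset\RR^n$ have finite positive
measure. Suppose that the radii $r_i$ of the balls $A_i^*$ satisfy
$r_i<\sum_{j\ne i}r_j$ for every $i$, and that
\begin{equation}\label{eq:conv}
\one_{A_1}*\dots*\one_{A_{k+1}}(0)=\one_{A_1^*}*\dots*\one_{A_{k+1}^*}(0)\ .
\end{equation}
Then, up to null sets, $A_i=b_i+r_i{\cal O}$, where $\cal O$ is a centered
ellipsoid with $|{\cal O}|=|\BB_1|$ and $b_1+\dots+b_{k+1}=0$.
\end{quote}

\noindent{\sc Proof of Theorem~\ref{thm:equality}.} Functions of the stated
form give equality, by the change of variables $x_j\mapsto M(x_j-v_j)$. For
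the converse, assume that equality holds, and number the functions so that
$u_1^*$ and $u_2^*$ are strictly decreasing.

\medskip{\em Reduction to products:} Let $S=\{1,\dots,k+1\}$ and
$H(\by)=\prod_{i\in S}\phi(y_i)$. We have $\Delta_{S'}H=0$ for every
$S'\in\cS$ other than $S$, and $H(\by_B)=0$ for every basis $B$. By
Eq.~(\ref{eq:strict}), both $H$ and $F-H$ satisfy the hypotheses of
Theorem~\ref{thm:main}. The two resulting inequalities add up to an
equality between finite numbers, and so $\I_H(\bu)=\I_H(\bu^*)<\infty$.

By general position, there is a relation $\sum_{i\in S}\lambda_i\ell_i=0$
in which every $\lambda_i$ is nonzero. The layer-cake representation and a
linear change of variables give
$$
\I_H(\bu)=C\int_{(0,\infty)^{k+1}}
\one_{A_1}*\dots*\one_{A_{k+1}}(0)\,ds_1\dots ds_{k+1}\ ,
\qquad A_i=\lambda_i\{\phi\circ u_i>s_i\}\ ,
$$
with a constant $C>0$, and likewise for $\bu^*$. The integrand for $\bu$ is
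at most the integrand for $\bu^*$ by Eq.~(\ref{eq:BLL}), so
Eq.~(\ref{eq:conv}) holds for almost every $s$. Both sides of
Eq.~(\ref{eq:conv}) are continuous from the right in $s$, by monotone
convergence, so it holds for every $s$. Since $\phi$ is strictly
increasing, Eq.~(\ref{eq:conv}) is valid for $A_i=\lambda_i\{u_i>y_i\}$ and
all levels $y_i>0$.

\medskip{\em Shape of the level sets:} Fix $y_3,\dots,y_{k+1}$ such that
$A_3,\dots,A_{k+1}$ have positive measure, and let
$\sigma=r_3+\dots+r_{k+1}$. Because $u_1^*$ and $u_2^*$ are strictly
decreasing, the radii $r_1,r_2$ take all positive values as $y_1,y_2$ vary.
We use these radii to label the sets $A_1$ and $A_2$. Burchard's theorem
applies when $(r_1,r_2)$ lies in the open set
$$
\Omega=\Bigl\{(r_1,r_2)\in(0,\infty)^2:\ |r_1-r_2|<\sigma\ ,\ \
r_1+r_2>\max_{i\ge3}(2r_i-\sigma)\Bigr\}\ .
$$
The maximum is at most $\sigma$. Given $r_1>0$, any $r_2$ slightly less
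than $r_1+\sigma$ therefore yields a point of $\Omega$, and the same holds
with the roles of $r_1$ and $r_2$ exchanged.

It follows that all the sets $A_1$ and $A_2$, as well as
$A_3,\dots,A_{k+1}$, are homothetic to a single ellipsoid $\cal O$, and
that their centers satisfy
$$
b_1(r_1)+b_2(r_2)+b_3+\dots+b_{k+1}=0\qquad\mbox{on }\Omega\ .
$$
Varying $r_1$ alone shows that $b_1$ is locally constant on $(0,\infty)$,
and hence constant. The same is true of $b_2$. Thus $\cal O$, $b_1$, and
$b_2$ are determined by $u_1$ and $u_2$. Changing the levels
$y_3,\dots,y_{k+1}$ one at a time, we see that each remaining $b_i$ is also
independent of the level. If $M$ is a linear map with $M{\cal O}=\BB_1$,
then $M$ preserves volume, and with $w_i=b_i/\lambda_i$ we have
\begin{equation}\label{eq:centers}
u_i(x)=u_i^*\bigl(M(x-w_i)\bigr)\quad a.e.\quad(i\in S)\ ,\qquad
\sum_{i\in S}\lambda_iw_i=0\ .
\end{equation}

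\medskip{\em Position of the centers:} The argument applies equally to
$S=\{1,\dots,k\}\cup\{j\}$ for each $j>k$. Since $\cal O$ is determined by
$u_1$, and $w_i$ by $u_i$, we obtain the same $M$ and $w_1,\dots,w_k$ each
time. Define $\bv$ by $L_i\bv=w_i$ for $i\le k$. Comparing
Eq.~(\ref{eq:centers}) with $\sum_{i\in S}\lambda_iL_i\bv=0$ gives
$w_j=L_j\bv$ for every $j>k$. \endpf

\section{Concluding remarks}\label{sec:conc}

For nonnegative integrands there is a criterion that does not mention the
forms. Suppose that $F$ is Borel measurable and $\Delta_TF\ge0$ whenever
$0\le\#T\le k+1$. Then Eq.~(\ref{eq:ext}) holds for arbitrary nonzero
forms, without the normalization in Eq.~(\ref{eq:N}). To see this, append
the forms $x_1,\dots,x_k$, apply Theorem~\ref{thm:main} to the integrand
$F(\by)z_1\cdots z_k$ with each new function equal to $\one_{\BB_R}$, and
let $R\to\infty$. This lowers the highest order in the criterion
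of~\cite{BH} from $m$ to $k+1$.

Theorem~\ref{thm:main} also gives information about the original
inequality. For sets $E_1,\dots,E_m$ of finite measure and a spanning set
$T$, let $\delta_T$ be the right hand side minus the left hand side of
Eq.~(\ref{eq:BLL}) for the subfamily $(\one_{E_i})_{i\in T}$. On $[0,1]^m$,
the integrand
$$
F(\by)=\sum_{S\in\cS}\prod_{i\in S}y_i-\prod_{i=1}^my_i
$$
has $\Delta_SF=\prod_{i\in S}h_i\,\bigl(1-\prod_{j\notin S}y_j\bigr)\ge0$.
Hence, for $m>k$,
$$
\delta_{\{1,\dots,m\}}\le\sum_{S\in\cS}\delta_S\ .
$$
In the manner of Helly's theorem, a family is nearly extremal as soon as
its spanning subfamilies of size $k+1$ are.

General position cannot be omitted from the converse in
Theorem~\ref{thm:main}. Take $L_1\bx=L_2\bx=x_1$, $L_3\bx=x_2$, and
$F(\by)=y_1y_2\psi(y_3)$, where $\psi\ge0$ vanishes at zero and is not
monotone. Then Eq.~(\ref{eq:ext}) follows from the Hardy-Littlewood
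inequality, although $\Delta_{\{1,2,3\}}F$ changes sign. We do not know the
exact class of integrands for an arbitrary degenerate configuration. The
forms $x_i$ and $x_i-x_j$ in the extended Riesz inequality (Theorem~2
of~\cite{BH}) are degenerate when there are three or more points. In that
case the inequality, which assumes symmetric decreasing kernels but only
supermodularity of $F$, is not contained in Theorem~\ref{thm:main}.
Finally, for $k=1$ the equality statement of~\cite{BH} requires only that
the mixed differences be strictly positive. Whether this can replace
Eq.~(\ref{eq:strict}) for $k\ge2$ remains open.

\end{document}
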